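# On fat equipartitions of convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a convex body can be cut into any number of convex pieces of equal volume, each as fat as the body up to a factor which depends neither on the number of pieces nor on the dimension. This extends a planar theorem of Pach and Tardos to all dimensions. The same argument divides the sphere into convex cells of equal area which are round up to an absolute constant.

## 1 Introduction

This note shows that a convex body can be divided into convex pieces of equal volume which are not much thinner than the body itself, with a loss that is bounded independently of the dimension. In the plane such a division was found recently by Pach and Tardos [13], who used it to build graphs whose path metric approximates Euclidean distance. Their argument is two-dimensional, and as far as we know the problem has remained open in every dimension $d\ge3$.

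Equal-measure partitions with small cells are also a standard tool on the sphere. Feige and Schechtman [6] constructed such partitions with dimension-free diameter bounds, but their cells need not be convex; see [7, 10, 16] for later constructions. Bondarenko, Radchenko and Viazovska [4] obtained convex cells, with a constant depending on the dimension. Our method gives convexity and dimension-free bounds together.

Throughout, $d\ge 2$. A *convex body* $K\subset\mathbb R^d$ is a compact convex set with interior points. We write $r(K)$ and $R(K)$ for its inradius and circumradius, and call
$$\rho(K)=r(K)/R(K)$$
its *fatness*. To *cut* a set means to write it as a union of closed pieces with disjoint interiors. A subset of $S^d$ is *convex* if it is an intersection of closed hemispheres; the whole sphere is allowed.

**Theorem 1.1.** *There are absolute constants $c,C>0$ with the following property. For every $d$, every convex body $K\subset\mathbb R^d$ and every $N\ge1$, one can cut $K$ into convex bodies $P_1,\dots,P_N$ of equal volume such that*
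$$\rho(P_i)\ge c\,\rho(K),\qquad \operatorname{diam}P_i\le C\,N^{-1/d}\operatorname{diam}K\qquad(1\le i\le N).$$

**Theorem 1.2.** *There are absolute constants $c,C>0$ such that, for every $d$ and $N$, the sphere $S^d$ can be cut into $N$ convex pieces of equal area, each containing a cap of radius $cN^{-1/d}$ and contained in a cap of radius $CN^{-1/d}$.*

**Remark 1.3.** These bounds are optimal up to the values of $c$ and $C$, which we have not tried to improve. A circular cone of small half-angle $\alpha$ has fatness of order $\alpha$, and a piece containing its apex has fatness at most $2\sin\alpha$. The diameter bound is sharp for the ball, by the isodiametric inequality. The radii in Theorem 1.2 are sharp by a comparison of areas.

The difficulty is to have convexity, exactly equal volumes and dimension-free roundness at the same time. Three constructions suggest themselves, and each loses one of these properties.

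(i) The Voronoi cells of a net are convex and round, but their volumes differ.

(ii) Passing the surplus from cell to cell along a spanning tree, as in [6, 7], corrects the volumes but destroys convexity.

(iii) Repeated halving by hyperplanes, the method of [13], preserves convexity and equal volumes, but necessarily loses a power of $d$.

Nor can one first make $K$ round by John's lemma, since this may cost a factor $d$. The next result makes (iii) precise. It also shows that the procedure of Pach and Tardos, which gives nested partitions, does work in each fixed dimension.

**Theorem 1.4.** (a) *Halve the volume of a convex body $K\subset\mathbb R^d$ by a hyperplane orthogonal to a diameter, and repeat this in each piece. Then every piece $P$ of every generation satisfies $\rho(P)\ge\frac12(8d)^{-d-1}\rho(K)$.*

(b) *However the Euclidean ball is recursively halved by hyperplanes, some piece $P$ of generation $d^2$ satisfies $\rho(P)\le4\sqrt{(\log d)/d}$.*

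To prove Theorems 1.1 and 1.2 we work in two stages, as do [6, 7]. We first find fat convex cells, each having the volume of a whole number of final pieces, this number being at most exponential in $d$. The cells solve a transport problem in which the masses are constrained to be integers. We then subdivide each cell with only a constant loss of inradius. For a prime number of pieces we use the topological approach to convex equipartitions [3, 9, 15], with the new feature that the Voronoi sites are forced to stay far apart. The three primes theorem reduces the general case to this one.

Section 2 carries out these two stages, and Section 3 proves Theorem 1.4.

## 2 Proof of Theorems 1.1 and 1.2

### 2.1 Notation

Let $X$ denote either $K$ or $S^d$. Write $|xy|$ for the Euclidean or geodesic distance, $D$ for the diameter of $X$, and $B(x,t)=\{y\in X:|xy|\le t\}$. On the sphere, $r(P)$ is the largest radius, not exceeding $\pi/2$, of a cap contained in $P$.

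Let $\mu$ be the volume on $X$, normalized so that $\mu(X)=N$. The final pieces are thus to have mass one. We have
$$\mu(B(x,\lambda t))\ge\lambda^d\mu(B(x,t))\qquad(0<\lambda\le1).\tag{2.1}$$
On $K$ this follows by a homothety with center $x$. On $S^d$ it follows from $\sin\lambda t\ge\lambda\sin t$ for $0\le t\le\pi$.

Put $\Lambda=10^6$. When $N>(4\Lambda)^d$, let $s(x)$ be the least radius such that
$$\mu\big(B(x,s(x))\big)=\Lambda^d .$$
The triangle inequality and (2.1) give
$$|s(x)-s(y)|\le|xy|,\qquad s(x)\le\Lambda N^{-1/d}D<D/4.\tag{2.2}$$
On the sphere $s$ is a constant less than $\pi/4$. Since $\int_0^s\sin^{d-1}\le s^d/d$ and $\int_0^\pi\sin^{d-1}\ge2/d$, it also satisfies
$$s\ge\Lambda N^{-1/d}.\tag{2.3}$$

### 2.2 The two stages of the construction

For $N>(4\Lambda)^d$, the first stage produces points $z_1,\dots,z_n\in X$ and closed sets $C_1,\dots,C_n$ with the following three properties, where $s_i=s(z_i)$.

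**A:** $C_i\subset B(z_i,s_i/3)$.

**B:** The sets $C_i$ are convex and cut $X$, and each $\mu(C_i)$ is an integer.

**C:** $r(C_i)\ge \dfrac{s_i\,r(K)}{400\,D}$ if $X=K$, and $r(C_i)\ge \dfrac{s_i}{400}$ if $X=S^d$.

The second stage is the following statement.

**Proposition 2.1.** *There is an absolute constant $c_1>0$ with the following property. Let $P$ be a convex body in $\mathbb R^d$, or a convex set with interior points in a cap of $S^d$ of radius $\pi/4$, or the whole of $S^d$. For every $M\ge1$, one can cut $P$ into $M$ convex pieces of equal volume, each of inradius at least $c_1M^{-20/d}\,r(P)$.*

Let us check that this suffices. Put $c_2=c_1(4\Lambda)^{-20}$. Whenever $M\le(4\Lambda)^d$, the pieces in Proposition 2.1 have inradius at least $c_2\,r(P)$.

If $N\le(4\Lambda)^d$, apply the proposition to $X$ itself with $M=N$. The lower bounds in both theorems follow. The upper bounds are automatic, because $4\Lambda N^{-1/d}\ge1$.

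If $N>(4\Lambda)^d$, apply it to each $C_i$ with $M=\mu(C_i)$. This is an integer by **B**, and it is at most $\Lambda^d$ by **A**. We obtain $N$ convex pieces of mass one, whose size is bounded as required by **A** and (2.2). For $X=K$, a piece $P\subset C_i$ satisfies
$$\rho(P)\ge\frac{c_2\,r(C_i)}{s_i/3}\ge\frac{3c_2\,r(K)}{400D}\ge\frac{3c_2}{800}\,\rho(K).$$
For $X=S^d$, property **C** and (2.3) give $r(P)\ge c_2\Lambda N^{-1/d}/400$. Both theorems follow.

### 2.3 First stage: construction of the cells

#### The sites

Choose a maximal family of *sites* $z_1,\dots,z_n\in X$ such that
$$|z_iz_j|>\frac{s_i+s_j}{100}\qquad(i\ne j).\tag{2.4}$$
By (2.4) and (2.1),
$$\text{the balls }B(z_i,s_i/100)\text{ are disjoint, and each has mass at least }10^{4d}.\tag{2.5}$$
In particular the family is finite. By maximality, each $x\in X$ has a site with $100|xz_i|\le s(x)+s_i\le 2s(x)+|xz_i|$. Hence
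$$\min_i|xz_i|\le0.03\,s(x).\tag{2.6}$$
If $z_j\in B(x,s(x)/2)$, then $s_j\le3s(x)/2$, so the ball of $z_j$ in (2.5) lies in $B(x,s(x))$. Comparing masses, we find that
$$B(x,s(x)/2)\text{ contains at most }100^d\text{ sites}.\tag{2.7}$$

#### A transport problem with integer masses

If $X=K$, let $h(t)=t^2$. If $X=S^d$, let $h(t)=-\log\cos t$ for $t\le1$ and $h(t)=t^2h(1)$ for $t\ge1$. The first cost is the usual one for convex assignments [1], and the second is adapted from Oliker [12]. In both cases $h$ is continuous and strictly increasing, and
$$h(\lambda t)\le\lambda^2h(t)\qquad(0\le\lambda\le1).\tag{2.8}$$
On the sphere this holds because the Taylor coefficients of $-\log\cos t$ are nonnegative.

Consider all measurable functions $f_1,\dots,f_n\ge0$ on $X$ such that
$$\sum_i f_i=1,\qquad \int f_i\,d\mu\in\mathbb Z\quad\text{for every }i.$$
This class contains $(1,0,\dots,0)$ and is weak-$*$ compact in $L^\infty(\mu)^n$. We may therefore fix a member which minimizes
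$$\sum_i\int h(|xz_i|)\,f_i(x)\,d\mu(x).$$
Let $C_i$ be the support of the measure $f_i\mu$. These closed sets cover $X$.

Minimality has two consequences. First,
$$\int_{\{x\,:\,|xz_j|<|xz_i|\}}f_i\,d\mu<1\qquad(i\ne j).\tag{2.9}$$
Otherwise we could reassign exactly one unit of this mass from $z_i$ to $z_j$. This would keep all masses integral and strictly lower the cost. Second,
$$h(|xz_i|)+h(|yz_j|)\le h(|xz_j|)+h(|yz_i|)\qquad(x\in C_i,\ y\in C_j).\tag{2.10}$$
Otherwise we could lower the cost by exchanging equal small amounts of $f_i\mu$ near $x$ and of $f_j\mu$ near $y$.

#### Little mass is assigned to a distant site

Let $V_i=\{x\in X:|xz_i|\le|xz_j|\text{ for all }j\}$ be the Voronoi cell of $z_i$. We claim that
$$\int_{X\setminus V_i}f_i\,d\mu<100^d.\tag{2.11}$$
By (2.7) and (2.9), it is enough to show that every $x\notin V_i$ is strictly closer to some site $z_j\in B(z_i,s_i/2)$ than to $z_i$.

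If $|xz_i|\le s_i/4$, any closer site will do. Otherwise, take $y$ on a shortest path from $z_i$ to $x$ with $|yz_i|=s_i/4$. By (2.6) there is a site with $|yz_j|\le0.03\cdot\frac54s_i<s_i/4$. Then $|z_iz_j|<s_i/2$ and
$$|xz_j|<|xy|+|yz_i|=|xz_i|.$$
This proves (2.11).

### 2.4 Verification of A, B and C

#### Verification of A

The following argument is in the spirit of the $L^\infty$ estimate of Bouchitté, Jimenez and Rajesh [5]: one long displacement forces a whole ball to be displaced.

**Claim 2.2.** *If $x\in C_i$, then $|xz_i|<s(x)/4$.*

*Proof.* Suppose not. The pairs $(x,i)$ with $x\in C_i$ and $|xz_i|\ge s(x)/4$ form a compact set. Choose one for which $L=|xz_i|$ is largest. Let $x'$ be the midpoint of a shortest path from $x$ to $z_i$, and put $U=B(x',L/20)$. Every $y\in U$ satisfies
$$|yx|\le0.55L,\qquad|yz_i|\le0.55L,\qquad s(y)\le4.55L.$$

We first show that $U\cap C_j\cap V_j=\emptyset$ for every $j$. If $y$ belonged to this set, (2.6) would give $|yz_j|\le0.14L$, and so $|xz_j|\le0.7L$. Then (2.10) and (2.8) would give
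$$h(L)\le h(0.7L)+h(0.55L)\le0.8\,h(L),$$
which is absurd. By (2.11), therefore, $\int_Uf_j\,d\mu<100^d$ for every $j$.

Next we count the indices $j$ for which $C_j$ meets $U$. If $y\in C_j\cap U$, the choice of $L$ gives
$$|yz_j|\le\max\{L,s(y)/4\}\le1.14L.$$
Thus $|x'z_j|\le1.2L$ and $s_j\le6L$, so that $B(z_j,s_j/100)\subset B(x',2L)$. By (2.5) and (2.1), the number of such $j$ is at most
$$10^{-4d}\mu(B(x',2L))\le10^{-4d}\,40^d\mu(U).$$

Summing over these $j$, we obtain
$$\mu(U)\le100^d\cdot10^{-4d}\,40^d\mu(U)=0.4^d\mu(U),$$
a contradiction. $\square$

For $x\in C_i$, the claim and (2.2) give $4|xz_i|<s_i+|xz_i|$. Hence $|xz_i|<s_i/3$, which is **A**.

#### Verification of B

**Claim 2.3.** *Any two nonempty sets $C_i,C_j$ with $i\neq j$ lie on opposite closed sides of a hyperplane. In the spherical case this hyperplane passes through the origin of $\mathbb R^{d+1}$.*

*Proof.* If $X=K$, then (2.10) says that $(x-y)\cdot(z_i-z_j)\ge0$ for all $x\in C_i$ and $y\in C_j$. This is the assertion.

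Let $X=S^d$. If $|z_iz_j|\ge2s/3$, then by **A** the bisector of $z_i$ and $z_j$ separates the two sets. Otherwise all four distances in (2.10) are less than $s<1$, and (2.10) becomes
$$\frac{x\cdot z_i}{x\cdot z_j}\ge\frac{y\cdot z_i}{y\cdot z_j}\qquad(x\in C_i,\ y\in C_j),$$
with all scalar products positive. The sets are then separated by the hyperplane $(z_i-\lambda z_j)^\perp$ for some $\lambda>0$. $\square$

It follows that the $C_i$ overlap only in null sets. So $f_i$ is almost everywhere the indicator function of $C_i$, and $\mu(C_i)$ is an integer.

Suppose $C_i\ne\emptyset$. Let $\tilde C_i$ be the intersection of $X$ with the closed half-spaces containing $C_i$ that are provided by Claim 2.3. Since the $C_j$ cover $X$, the set $\tilde C_i\setminus C_i$ lies in finitely many hyperplanes, and so is null. It is also relatively open in $\tilde C_i$. But $\tilde C_i$ is convex and has positive measure, so it is the closure of its interior. Hence $C_i=\tilde C_i$, and **B** holds.

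#### Verification of C

Put $G_i=B(z_i,s_i/200)$. By (2.1), $\mu(G_i)\ge5000^d$.

By (2.4), every point of $G_i$ is strictly closer to $z_i$ than to any other site. So (2.9) gives $\mu(C_j\cap G_i)<1$ for $j\ne i$. If $y\in C_j\cap G_i$, then Claim 2.2 gives
$$|z_iz_j|\le s_i/200+s(y)/4\le s_i/2.$$
By (2.7), at most $100^d$ indices $j$ can occur. Therefore
$$\mu(G_i\setminus C_i)<100^d\le50^{-d}\mu(G_i).\tag{2.12}$$
In particular $C_i$ is nonempty.

Let $X=K$, and let $g$ be the centroid of the convex body $G_i$. We show that
$$\tfrac12(g+G_i)\subset C_i.$$
Suppose that $q\in G_i$ and $p=\frac12(g+q)\notin C_i$. Then some half-space $H=\{y:y\cdot u\ge p\cdot u\}$ misses $C_i$. The set $G_i\cap H$ contains
$$\tfrac12\big(q+G_i\cap\{y:y\cdot u\ge g\cdot u\}\big).$$
By Grünbaum's inequality [8], a half-space containing the centroid of a convex body contains at least the fraction $1/e$ of its volume. Hence $\mu(G_i\cap H)\ge2^{-d}e^{-1}\mu(G_i)$, contrary to (2.12).

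Now $G_i$ contains the image of $K$ under the homothety with center $z_i$ and ratio $s_i/(200D)$. So $C_i$ contains a homothet of $K$ of ratio $s_i/(400D)$, which gives **C**.

Let $X=S^d$, and suppose that a point $p\in B(z_i,s/400)$ is not in $C_i$. Then $p$ lies in an open hemisphere disjoint from $C_i$. This hemisphere contains at least half of the cap $B(p,s/400)\subset G_i$. Caps of equal radius have equal mass, so (2.1) gives $\mu(G_i\setminus C_i)\ge2^{-d-1}\mu(G_i)$. This again contradicts (2.12), and **C** is proved.

### 2.5 Second stage: a prime number of pieces

Let $F(\mathbb R^2,p)$ be the space of $p$-tuples of distinct points in the plane. We use the following case of a theorem of Blagojević and Ziegler [3, Theorem 1.2]; see also Karasev, Hubard and Aronov [9].

> If $p$ is prime and $\Phi:F(\mathbb R^2,p)\to\mathbb R^p$ is continuous and commutes with permutations of the indices, then all coordinates of $\Phi(a)$ are equal for some $a$.

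It is stated in [3] as the nonexistence of an equivariant map to the unit sphere of $\{v\in\mathbb R^p:\sum v_i=0\}$. One passes to the form above by subtracting the mean and normalizing.

The points of a planar configuration may be arbitrarily close to each other. We use the extra dimensions to pull them apart.

**Claim 2.4.** *Let $d\ge6$ and $p\ge2$. There is a continuous map $a\mapsto(w_1,\dots,w_p)$ from $F(\mathbb R^2,p)$ to $p$-tuples of points in the unit ball of $\mathbb R^d$, commuting with permutations, such that*
$$|w_i-w_j|\ge p^{-11/d}/\sqrt6\qquad(i\ne j).$$

*Proof.* Write $a_i=(a_i^1,a_i^2)$. Put $\Delta=\min_{i\ne j}\|a_i-a_j\|_\infty$ and $\phi(t)=\min\{1,\max\{0,t\}\}$, and define
$$b_i^l=3\sum_{k=1}^p\phi\Big(\frac{a_i^l-a_k^l}{\Delta}\Big)\in[0,3p-3],\qquad l=1,2.$$
If $a_i^l-a_j^l\ge\Delta$, then each term of $b_i^l$ is at least the corresponding term of $b_j^l$, and the terms with $k=j$ differ by $3$. Hence for any $i\ne j$ there is an $l$ with $|b_i^l-b_j^l|\ge3$.

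Let $m=\lfloor d/6\rfloor$ and $\delta=p^{-1/m}$. Since $d\le11m$, we have $\delta\ge p^{-11/d}$. By comparing volumes, a maximal $\delta$-separated subset of the unit ball of $\mathbb R^m$ has at least $\delta^{-m}=p$ points. Choose $y_0,\dots,y_{p-1}$ among them.

For $q=0,1,2$, let $\gamma_q$ be the continuous path which equals $y_k$ on the interval $[3k-q,\,3k-q+2]$, for $0\le k\le p-1$, and is affine on the open gaps between these intervals. Each $\gamma_q$ is defined on $[0,3p-3]$ and takes values in the unit ball.

Gaps belonging to different values of $q$ are disjoint. So, given $t,t'\in[0,3p-3]$, there is a $q$ for which neither $t$ nor $t'$ lies in a gap. If $|t-t'|\ge3$, they lie in different intervals of constancy, and therefore $|\gamma_q(t)-\gamma_q(t')|\ge\delta$.

The vectors
$$w_i=\frac1{\sqrt6}\big(\gamma_q(b_i^l)\big)_{q=0,1,2;\ l=1,2}\in\mathbb R^{6m}\subset\mathbb R^d$$
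now have all the required properties. $\square$

**Claim 2.5.** *Let $d\ge6$ and let $p$ be prime. Let $P$ be a convex body in $\mathbb R^d$, or a convex subset of $S^d$ with interior points. Then $P$ can be cut into $p$ convex pieces of equal volume, each of inradius at least $p^{-11/d}r(P)/12$.*

*Proof.* Let $o$ be the center of a ball of radius $r=r(P)$ contained in $P$. For $a\in F(\mathbb R^2,p)$, take the $w_i$ from Claim 2.4. Put $\zeta_i=o+rw_i/2$ in the Euclidean case and $\zeta_i=\exp_o(rw_i/2)$ in the spherical case.

On a cap of radius $\pi/4$ about $o$, the map $\exp_o^{-1}$ has Lipschitz constant $\frac{\pi/4}{\sin(\pi/4)}<1.12$. So in both cases
$$|o\,\zeta_i|\le r/2,\qquad|\zeta_i\zeta_j|\ge p^{-11/d}r/6\quad(i\ne j).$$
Let $P_i(a)$ be the set of points of $P$ for which $\zeta_i$ is a nearest point among $\zeta_1,\dots,\zeta_p$. These convex sets cut $P$. Each $P_i(a)$ contains the ball of radius $p^{-11/d}r/12$ about $\zeta_i$.

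Since bisectors are null sets, dominated convergence shows that the volumes of the $P_i(a)$ depend continuously on $a$. Permuting the points of $a$ permutes these volumes. By the theorem quoted above, they are all equal for some $a$. $\square$

### 2.6 Second stage: an arbitrary number of pieces

#### A single cut in a prescribed ratio

**Claim 2.6.** *Let $P$ be a convex body in $\mathbb R^d$, or a convex set with interior points in a cap of $S^d$ of radius $\pi/4$. Let $\lambda\in[\frac14,\frac34]$. Then $P$ can be cut into two convex pieces, with volumes in the ratio $\lambda:(1-\lambda)$, each of inradius at least $r(P)/16$.*

*Proof.* We may assume $\lambda\le\frac12$. We first treat a Euclidean body $P$ carrying a probability measure $\nu$ with a positive log-concave density. Suppose $P$ contains the ball of radius $r=r(P)$ about the origin.

By the intermediate value theorem there is a unit vector $u$ such that the function $F(t)=\nu\{x:x\cdot u\le t\}$ satisfies $F(0)=\frac12$. Let $q\in P$ maximize $x\cdot u$, and choose $\tau\in[0,1]$ with $F(\tau\,q\cdot u)=1-\lambda$. Marginals of log-concave functions are log-concave [14], so $F$ is log-concave. Since $F(q\cdot u)=1$, this gives
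$$1-\lambda\ge2^{-(1-\tau)}\ge\tau .$$
By convexity, $P$ contains the ball about $\tau q$ of radius $(1-\tau)r\ge r/4$. The hyperplane through $\tau q$ orthogonal to $u$ divides $\nu$ in the required ratio, and each side contains half of this ball. Each side therefore has inradius at least $r/8$.

Taking $\nu$ uniform settles the Euclidean case. In the spherical case, central projection maps the cap onto the unit ball of $\mathbb R^d$ and preserves convexity. It multiplies lengths by a factor between $1$ and $2$. It takes area to the density $(1+|y|^2)^{-(d+1)/2}$, which is log-concave for $|y|\le1$. The preceding argument thus applies, with a further loss of at most a factor $2$. $\square$

#### Proof of Proposition 2.1

Matomäki, Maynard and Shao [11] proved that, for each $\theta>11/20$, every sufficiently large odd integer $k$ is a sum of three primes lying within $k^\theta$ of $k/3$. We need only the following consequence: there is an absolute constant $M_0\ge6$ such that every odd $k\ge M_0/3$ is a sum of three primes in $[k/4,k/2]$.

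**Case I: $M\le M_0$ or $d\le5$.** If $P\ne S^d$, use Claim 2.6 to cut $P$ in the ratio $\lfloor M/2\rfloor:\lceil M/2\rceil$, and continue recursively. Each final piece results from at most $\lceil\log_2M\rceil$ cuts. Its inradius is therefore at least $r(P)/(16M^4)$.

If $P=S^d$ and $M\ge2$, cut $P$ into $M$ congruent lunes. These have inradius $\pi/M$, so the same bound holds.

Under the hypothesis of this case, $M^4\le M_0^4M^{20/d}$. The proposition thus holds here with the constant $1/(16M_0^4)$.

**Case II: $M>M_0$ and $d\ge6$.** If $M$ is even, write it as a sum of two odd numbers in $[M/3,2M/3]$. Write each of these, or $M$ itself if it is odd, as a sum of three primes as above. This gives $M=p_1+\dots+p_J$, where $J\in\{3,6\}$ and $M/12\le p_j\le M/2$.

We next cut $P$ into convex sets $Q_1,\dots,Q_J$ such that $Q_j$ has the fraction $p_j/M$ of the volume and
$$r(Q_j)\ge16^{-3}r(P).$$
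If $P\ne S^d$, this takes at most three successive applications of Claim 2.6. The first separates the two odd summands when $M$ is even, and two more separate the three primes of each summand. Every fraction involved lies in $[\frac14,\frac34]$. If $P=S^d$, take lunes of angles $2\pi p_j/M\in[\pi/6,\pi]$, which have inradius at least $\pi/12$.

Finally, cut each $Q_j$ into $p_j$ pieces by Claim 2.5. The resulting $M$ pieces have equal volume, and each has inradius at least $M^{-11/d}r(P)/(12\cdot16^3)$.

This proves Proposition 2.1, and with it Theorems 1.1 and 1.2. $\square$

## 3 Proof of Theorem 1.4

### 3.1 Halving orthogonally to a diameter

Let $K=P_0\supset P_1\supset\dots\supset P_k$ be successive pieces, and put $D_j=\operatorname{diam}P_j$. Write $P_j=P_{j-1}\cap\{\ell_j\ge0\}$, where $\ell_j$ is affine with unit gradient.

The oscillation of $\ell_j$ on $P_{j-1}$ is $D_{j-1}$. Let its maximum be $\tau D_{j-1}$. The homothety of ratio $1-\tau$ about a minimum point of $\ell_j$ maps $P_{j-1}$ into the discarded half. Hence $(1-\tau)^d\le\frac12$, and $\tau\ge\theta:=1/(2d)$. So there is a point $q_j\in P_j$ with $\ell_j(q_j)\ge\theta D_{j-1}$.

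Fix $x\in P_k$. Put $t=D_k$ and $Q=\{y\in K:|y-x|\le t\}$. The points
$$y_j=x+\frac{t}{D_{j-1}}(q_j-x)\in P_j\cap Q$$
satisfy $\ell_j(y_j)\ge\theta t$, and $\ell_i(y_j)\ge0$ for $i<j$. Moreover, every $\ell_i$ is at least $-t$ on $Q$.

Given indices $j_1<\dots<j_m$ with $m\le d+1$, define points of $Q$ by
$$v_1=y_{j_1},\qquad v_a=\Big(1-\frac\theta4\Big)y_{j_a}+\frac\theta4\,v_{a-1}\quad(2\le a\le m).$$
Then $\ell_{j_a}(v_a)\ge\theta t/2$, while $\ell_{j_b}(v_a)\ge\frac\theta4\ell_{j_b}(v_{a-1})$ for $b<a$. With $\beta=(\theta/4)^{d+1}=(8d)^{-d-1}$, it follows that $\ell_{j_b}(v_m)\ge\beta t$ for all $b$.

Thus any $d+1$ of the convex sets $Q\cap\{\ell_j\ge\beta t\}$ have a common point. By Helly's theorem, they all have a common point $y$. Then $P_k$ contains every point of $K$ within distance $\beta t$ of $y$, and in particular contains a homothet of $K$ of ratio $\beta t/D_0$. Since $R(P_k)\le t$ and $D_0\le2R(K)$, we conclude that $\rho(P_k)\ge\beta\rho(K)/2$. This is (a).

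### 3.2 The loss is unavoidable

Let $P$ be a piece of generation $d^2$ of the unit ball which contains the origin. Put $t=\operatorname{diam}P$, and let $x$ be the center of a ball of radius $r=r(P)$ in $P$. Comparing volumes gives $r\le2^{-d}$. Also $\rho(P)\le2r/t$. If $t\ge\frac12$, then $\rho(P)\le2^{2-d}\le4\sqrt{(\log d)/d}$.

If $t<\frac12$, then $P$ misses the unit sphere, so it is the intersection of $d^2$ half-spaces. Let $u_j$ be their outer unit normals. For a unit vector $u$, the point $x+tu$ is not interior to $P$. Hence $u\cdot u_j\ge r/t$ for some $j$.

A cap $\{u\in S^{d-1}:u\cdot u_j\ge\varepsilon\}$ has normalized measure at most $e^{-d\varepsilon^2/2}$ [2, Lemma 2.2]. Therefore $1\le d^2e^{-d(r/t)^2/2}$, that is, $r/t\le2\sqrt{(\log d)/d}$. This proves (b). $\square$

## References

[1] F. Aurenhammer, F. Hoffmann and B. Aronov, Minkowski-type theorems and least-squares clustering, *Algorithmica* 20 (1998), 61–76.

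[2] K. Ball, An elementary introduction to modern convex geometry, in *Flavors of Geometry*, MSRI Publ. 31, Cambridge Univ. Press, 1997, 1–58.

[3] P. V. M. Blagojević and G. M. Ziegler, Convex equipartitions via equivariant obstruction theory, *Israel J. Math.* 200 (2014), 49–77.

[4] A. Bondarenko, D. Radchenko and M. Viazovska, Well-separated spherical designs, *Constr. Approx.* 41 (2015), 93–112.

[5] G. Bouchitté, C. Jimenez and M. Rajesh, A new $L^\infty$ estimate in optimal mass transport, *Proc. Amer. Math. Soc.* 135 (2007), 3525–3535.

[6] U. Feige and G. Schechtman, On the optimality of the random hyperplane rounding technique for MAX CUT, *Random Structures Algorithms* 20 (2002), 403–440.

[7] G. Gigante and P. Leopardi, Diameter bounded equal measure partitions of Ahlfors regular metric measure spaces, *Discrete Comput. Geom.* 57 (2017), 419–430.

[8] B. Grünbaum, Partitions of mass-distributions and of convex bodies by hyperplanes, *Pacific J. Math.* 10 (1960), 1257–1261.

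[9] R. Karasev, A. Hubard and B. Aronov, Convex equipartitions: the spicy chicken theorem, *Geom. Dedicata* 170 (2014), 263–279.

[10] J. Kitagawa and A. Takatsu, Equal area partitions of the sphere with diameter bounds, via optimal transport, arXiv:2306.16239.

[11] K. Matomäki, J. Maynard and X. Shao, Vinogradov's theorem with almost equal summands, *Proc. Lond. Math. Soc.* 115 (2017), 323–347.

[12] V. Oliker, Embedding $S^n$ into $\mathbb R^{n+1}$ with given integral Gauss curvature and optimal mass transport on $S^n$, *Adv. Math.* 213 (2007), 600–620.

[13] J. Pach and G. Tardos, Cutting a convex body into fat parts and approximating Euclidean distance by graph distances, arXiv:2609.20702.

[14] A. Prékopa, On logarithmic concave measures and functions, *Acta Sci. Math. (Szeged)* 34 (1973), 335–343.

[15] P. Soberón, Balanced convex partitions of measures in $\mathbb R^d$, *Mathematika* 58 (2012), 71–76.

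[16] G. Voinov, Optimal-diameter partitions into regions of the prescribed measure, arXiv:2609.23867.
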